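\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\textbf{Deformed Pochhammer sequences and the zero nearest to the origin}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $a>0$ and a polynomial $P$ of degree $n$, the generating function of the sequence $P(k)(a)_k/k!$ is a polynomial divided by $(1-z)^{n+a}$. Vishnyakova conjectured that if the zeros of this numerator lie in $[-1,0]$, then $P$ has a zero in a disk whose radius depends only on $a$. We prove the conjecture and show that the optimal radius equals $a$ for all odd $n$ and all large even $n$. For numerators of full degree the optimal radius is $a/2$ when $n$ is odd, and $a/2+(\pi^2/(4a)+o(1))/\log^2 n$ when $n$ is even. The asymptotic upper bound extends to complex numerators with zeros in the closed unit disk, as long as the centroid of the zeros stays away from $1$.
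\end{abstract}

\tableofcontents

\section{Introduction and results}

Fix $a>0$ and write $(a)_k=a(a+1)\cdots(a+k-1)$. For a polynomial $P$ of degree $n$ one has
\begin{equation}\label{gen}
\sum_{k=0}^\infty \frac{(a)_k}{k!}\,P(k)\,z^k=\frac{h(z)}{(1-z)^{n+a}},\qquad |z|<1,
\end{equation}
where $h=\mathcal L_a(P)$ is a polynomial with $\deg h\le n$ and $h(1)\ne0$. We call $h$ the \emph{numerator} of $P$. For $a=1$ this is the familiar relation between a Hilbert polynomial and its Hilbert series. Up to constant factors, three basic cases are the following:
\begin{itemize}
\item $h=1$ and $P(s)=(s+a)_n$;
\item $h=z^n$ and $P(s)=s(s-1)\cdots(s-n+1)$;
\item $h=(1+z)^n$, for which $P$ is a Meixner--Pollaczek polynomial in the variable $i(s+a/2)$.
\end{itemize}
Let
\[
\rho(P)=\min\{|s|:\ s\in\C,\ P(s)=0\},\qquad r_n=\sup_{P\in U_n}\rho(P),
\]
where $U_n$ is the set of real polynomials of degree $n\geq 1$ whose numerator has no zeros outside $[-1,0]$. In \cite[Open Problem 7.1]{V} Vishnyakova conjectured that the sequence $r_n$ is bounded. We prove this, and we also locate the zero that is responsible for the bound.

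The reality of the zeros of $h$ plays no role in the main step, so we work in a larger class.

\begin{definition}\label{class}
Let $0<\delta\le1$. A complex polynomial $P$ of degree $n$ belongs to $\mathcal S_n(\delta)$ if its numerator has degree $n$ and the zeros $z_1,\dots,z_n$ of the numerator satisfy
\[
|z_j|\le1\quad(j=1,\dots,n),\qquad \Re\frac{z_1+\dots+z_n}{n}\le1-\delta .
\]
\end{definition}

\begin{theorem}\label{main}
Let $a>0$ and $0<\delta\le 1$.
\begin{enumerate}
\item[\bf(1)] There is a constant $C=C(a,\delta)$ such that every $P\in\mathcal S_n(\delta)$, $n\ge2$, has a zero at distance at most $C/\log n$ from the segment $[-a/2,0]$.
\item[\bf(2)] As $n\to\infty$, uniformly for $P\in\mathcal S_n(\delta)$,
\[
\rho(P)\le \frac a2+\left(\frac{\pi^2}{4a}+o(1)\right)\frac1{\log^2n}.
\]
\end{enumerate}
\end{theorem}

Let $r_n^*$ be the supremum of $\rho(P)$ over those $P\in U_n$ whose numerator has degree exactly $n$. These polynomials belong to $\mathcal S_n(1)$.

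\begin{theorem}\label{conj}
For every $a>0$ and $n\ge1$ we have $r_n=\max\{a,r_n^*\}$. Moreover
\begin{equation}\label{rstar}
r_n^*=\frac a2\quad(n\text{ odd}),\qquad
r_n^*=\frac a2+\left(\frac{\pi^2}{4a}+o(1)\right)\frac1{\log^2n}\quad(n\text{ even},\ n\to\infty).
\end{equation}
The sequence $r_n$ is bounded, and $r_n=a$ for all odd $n$ and all sufficiently large even $n$.
\end{theorem}

Both theorems are proved in Section \ref{seczero}. The value $P(s)$ is obtained by applying a Jacobi moment functional, whose exponents depend on $s$, to a polynomial that does not depend on $s$. For large $n$ only the two endpoints of the interval of integration contribute. A zero of $P$ appears where the two contributions have equal size, or else near $s=0$, where one of them vanishes.

\paragraph{Example: degree two.}
If $h=(z+x_1)(z+x_2)$ with $x_j\in[0,1]$, Lemma \ref{moment} shows that the product of the two zeros of $P$ is
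\[
\frac{x_1x_2}{(1+x_1)(1+x_2)}\,a(a+1)\le\frac{a(a+1)}4 .
\]
For $x_1=x_2=1$ the zeros are $(-a\pm i\sqrt a)/2$. Thus $r_2^*=\frac12\sqrt{a(a+1)}$, which exceeds $a$ when $a<1/3$. The equality $r_n=a$ can therefore fail for small even $n$.

\begin{remark}
Some condition on the centroid is necessary in Definition \ref{class}. If $n$ is fixed and all $z_j$ tend to $1$, then $P$, normalized as in \eqref{q} below, tends to the constant $1$, and all its zeros escape to infinity. The order $1/\log n$ and the segment $[-a/2,0]$ in Theorem \ref{main} are both optimal; see Remark \ref{sharp}.
\end{remark}

\paragraph{Connection with earlier results.}
For $a=1$, Rodriguez-Villegas \cite{RV} proved that if the zeros of $h$ lie on the unit circle, then the nontrivial zeros of $P$ lie on a vertical line. The map $\mathcal L_a$ for general $a$ is studied in \cite{V}, where orthogonal polynomials are used to obtain a family with zeros on $\Re s=-a/2$. Our Lemma \ref{halfplane} is a statement of the same kind, and we claim no novelty for it. Such results confine the zeros to a line or a half-plane, but do not force one of them into a fixed compact set.

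The integral representation that we use is Euler's beta integral. For the Meixner--Pollaczek polynomials themselves, the two-term asymptotics at a fixed value of the argument is a classical application of Darboux's method; see \cite{Ismail} for these polynomials and for the method. The additional point here is Proposition \ref{twoterm}, which gives such an expansion along a subsequence of \emph{any} sequence of admissible numerators, including those with zeros tending to the origin at arbitrary rates.

\section{The Jacobi moment functional}

\subsection{Integral representation}

For $s\in\C$ define a linear functional $\M_s:\C[u]\to\C$ by
\begin{equation}\label{mom}
\M_s[u^j]=\frac{(s+a)_j}{(a)_j},\qquad j\ge0 .
\end{equation}
Checking on monomials, one finds the Pearson relation
\begin{equation}\label{pearson}
\M_s\big[u(1-u)p'(u)+(s+a-au)p(u)\big]=0,\qquad p\in\C[u].
\end{equation}
For $-a<\Re s<0$ the beta integral gives
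\begin{equation}\label{beta}
\M_s[p]=c(s)\int_0^1u^{s+a-1}(1-u)^{-s-1}p(u)\d u,\qquad c(s)=\frac{\Gamma(a)}{\Gamma(s+a)\Gamma(-s)} .
\end{equation}
Note that $c(s)/s$ is entire.

\begin{lemma}\label{moment}
Let $P$ have degree $n$ and numerator $h$, and put $q(u)=u^nh(1-1/u)$. Then
\[
P(s)=\M_s[q],\qquad P(-a)=q(0),\qquad P(0)=q(1).
\]
In particular $P(-a)=0$ if $\deg h<n$.
\end{lemma}

\begin{proof}
Expand $P(s)=\sum_{j=0}^n q_j(s+a)_j/(a)_j$. Since $(a)_k(k+a)_j=(a)_j(a+j)_k$, the left side of \eqref{gen} equals $\sum_jq_j(1-z)^{-a-j}$. Setting $u=1/(1-z)$ gives $\sum_j q_ju^j=u^nh(1-1/u)$. The two special values follow from \eqref{mom}.
\end{proof}

For $P\in\mathcal S_n(\delta)$ we multiply $P$ by a constant so that
\begin{equation}\label{q}
q(u)=\prod_{j=1}^n(1-b_ju),\qquad q(1-v)=\prod_{j=1}^n(z_j+b_jv),\qquad b_j:=1-z_j .
\end{equation}
The mean $\beta_n=\frac1n\sum_jb_j$ satisfies $\Re\beta_n\ge\delta$ and $|\beta_n|\le2$. The condition $|z_j|\le1$ says that $|b_j|^2\le2\Re b_j$. Hence, for $0\le u\le1$,
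\[
|1-b_ju|^2=1-2u\Re b_j+u^2|b_j|^2\le1-2u(1-u)\Re b_j ,
\]
and multiplying these inequalities we get
\begin{equation}\label{decay}
|q(u)|\le\e^{-\delta nu(1-u)},\qquad 0\le u\le1 .
\end{equation}

\subsection{A zero-free half-plane}

We use the Grace--Walsh--Szeg\H o theorem \cite[\S3.4]{RS} in the following form. If $\Phi(x_1,\dots,x_n)$ is a symmetric polynomial of degree at most one in each variable, and $x_1,\dots,x_n$ lie in a closed disk, then $\Phi(x_1,\dots,x_n)=\Phi(x,\dots,x)$ for some $x$ in that disk.

\begin{lemma}\label{halfplane}
All zeros of $P\in\mathcal S_n(\delta)$ satisfy $\Re s\ge-a/2$. If $h=(1+z)^n$, they all satisfy $\Re s=-a/2$.
\end{lemma}

\begin{proof}
Let $P(s)=0$. By the theorem just quoted, there is $x$ with $|x|\le1$ such that the numbers
\[
m_k=\M_s\big[(1-(1+x)u)^k\big]
\]
satisfy $m_n=0$. For $h=(1+z)^n$ we take $x=1$. The value $x=-1$ is impossible, as it gives $m_n=1$. If $x=0$ then $m_n=(-s)_n/(a)_n$, so $s$ is a nonnegative integer.

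In the remaining cases write $x=\xi^2$ and $\sigma=s+a/2$. Relation \eqref{pearson} with $p=(1-(1+x)u)^k$ reads
\[
(1+x)\sigma\, m_k=(1-x)(k+a/2)\,m_k-(k+a)\,m_{k+1}+kx\,m_{k-1}.
\]
In terms of $v_k=\xi^{-k}\sqrt{(a)_k/k!}\;m_k$ and $\omega_k=\sqrt{k(k+a-1)}$ it becomes
\[
(1+\xi^2)\sigma v_k=(1-\xi^2)(k+a/2)v_k-\xi(\omega_{k+1}v_{k+1}-\omega_kv_{k-1}),
\]
with $v_0=1$, $v_n=0$ and $\omega_0=0$. Multiply by $\overline{v_k}$ and sum over $0\le k<n$:
\[
(1+\xi^2)\,\sigma\sum|v_k|^2=(1-\xi^2)D-2i\xi J,\qquad
D=\sum(k+a/2)|v_k|^2,\quad J=\Im\sum\omega_{k+1}v_{k+1}\overline{v_k}.
\]
Since $2\omega_{k+1}|v_{k+1}v_k|\le(k+1)|v_{k+1}|^2+(k+a)|v_k|^2$, we have $|J|\le D$. Multiplying by $1+\bar\xi^2$ and taking real parts,
\[
|1+\xi^2|^2\,\Re\sigma\,\sum|v_k|^2=(1-|\xi|^2)\big((1+|\xi|^2)D+2J\Im\xi\big).
\]
The right side is nonnegative, and it vanishes if $|\xi|=1$.
\end{proof}

\section{Endpoint contributions and the nearest zero}\label{seczero}

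Let $\Omega$ be the strip $-a<\Re s<1$. In this section $n$ tends to infinity along an arbitrary set of integers. We pass to subsequences without changing notation, and convergence of holomorphic functions is always locally uniform.

\subsection{The two-term expansion}

\begin{proposition}\label{twoterm}
Let $P_n\in\mathcal S_n(\delta)$ be normalized by \eqref{q}. Along a subsequence $\beta_n\to\beta$, and on $\Omega$
\begin{equation}\label{split}
P_n(s)=n^{-s-a}f_n(s)+n^sH_n(s),
\end{equation}
where $f_n,H_n$ are holomorphic, $f_n(0)=0$, and
\begin{equation}\label{f}
f_n(s)\to f(s)=\frac{\Gamma(a)\,\beta^{-s-a}}{\Gamma(-s)} .
\end{equation}
Moreover one of the following holds along the whole subsequence.
\begin{enumerate}
\item[\bf(a)] $H_n=O(n^{-a-2})$ on compact subsets of $\Omega$.
\item[\bf(b)] $H_n=\mu_ng_n$, where $0<|\mu_n|\le1$ and $g_n\to g\not\equiv0$. In this case either $\mu_n\to0$, or
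\begin{equation}\label{g0}
\mu_n=z_1\cdots z_n,\qquad g(s)=\frac{\Gamma(a)\,\bar\beta^{\,s}}{\Gamma(s+a)} .
\end{equation}
\end{enumerate}
\end{proposition}

The powers of $\beta$ and $\bar\beta$ are principal values; recall that $\Re\beta\ge\delta$. The only zero of $f$ in $\Omega$ is a simple zero at $s=0$.

\begin{proof}
Assume $\beta_n\to\beta$, and split the integral \eqref{beta} for $\M_s[q]$ at $u=1/2$.

\medskip\noindent\textbf{The endpoint $u=0$.}
With $u=y/n$ the first part equals $n^{-s-a}f_n(s)$, where
\[
f_n(s)=c(s)\int_0^{n/2}y^{s+a-1}(1-y/n)^{-s-1}q(y/n)\d y .
\]
This function is holomorphic on $\Omega$ and vanishes at $0$. Since $|b_j|\le2$, we have $q(y/n)\to\e^{-\beta y}$. By \eqref{decay}, $|q(y/n)|\le\e^{-\delta y/2}$ for $0\le y\le n/2$. Dominated convergence gives \eqref{f}.

\medskip\noindent\textbf{The endpoint $u=1$.}
Put
\[
\psi_n(y)=(1-y/n)^{s+a-1}q(1-y/n)
\]
for complex $y$ with $|y|\le n/2$, and $\psi_n(y)=0$ for real $y>n/2$. With $u=1-y/n$ the second part equals $n^sH_n(s)$, where $H_n=T[\psi_n]$ and
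\[
T[\psi](s)=c(s)\left(\int_0^1y^{-s-1}\big(\psi(y)-\psi(0)\big)\d y-\frac{\psi(0)}s+\int_1^\infty y^{-s-1}\psi(y)\d y\right).
\]
For $\Re s<0$ this is simply $c(s)\int_0^\infty y^{-s-1}\psi\d y$. Written as above, $H_n$ is holomorphic on all of $\Omega$, so \eqref{split} holds there by analytic continuation. For $s$ in a compact set $K\subset\Omega$, the Schwarz lemma applied to $\psi-\psi(0)$ yields
\begin{equation}\label{T}
|T[\psi](s)|\le C_K\left(\max_{|y|\le1}|\psi(y)|+\int_1^\infty y^{a}|\psi(y)|\d y\right).
\end{equation}
The factor $(1-y/n)^{s+a-1}$ is bounded for $s\in K$ and $|y|\le n/2$. Hence \eqref{decay} gives
\begin{equation}\label{tail}
\int_{\log^2n}^\infty y^a|\psi_n(y)|\d y=O(n^{-N})\qquad\text{for every fixed }N.
\end{equation}
Now set
\[
t_j=\max\{|z_j|,n^{-1/2}\},\qquad \Pi_n=t_1\cdots t_n,\qquad A=2a+6 .
\]
Passing to a subsequence, we are always in the same one of the following two cases.

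\medskip\noindent\textbf{Case $\Pi_n\le n^{-A}$.}
Let $n$ be large, and note that $n^{-1/4}\le\sqrt{t_j}\le1$. For complex $|v|\le1/n$,
\[
|z_j+b_jv|\le t_j+\frac2n\le\sqrt{t_j}\left(1+\frac2n\right).
\]
For real $0\le v\le n^{-1/2}$ we have $v(1+\sqrt{t_j})\le\sqrt{t_j}$, and so
\[
|z_j+b_jv|=|(1-v)z_j+v|\le t_j+v(1-t_j)\le\sqrt{t_j}.
\]
Therefore $|q(1-y/n)|\le\e^2\sqrt{\Pi_n}\le\e^2n^{-a-3}$, both for complex $|y|\le1$ and for $1\le y\le\log^2n$. By \eqref{T} and \eqref{tail}, alternative \textbf{(a)} holds.

\medskip\noindent\textbf{Case $\Pi_n>n^{-A}$.}
Let $I$ be the set of indices with $|z_j|<n^{-1/2}$. Then
\begin{equation}\label{few}
|I|\le2A,\qquad\sum_{j\notin I}\log\frac1{|z_j|}\le A\log n .
\end{equation}
For $j\notin I$ write $z_j+b_jv=z_j(1-d_jv)$ with $d_j=1-1/z_j$. Using $1-t^2\le2\log(1/t)$, we get
\[
|d_j-\overline{b_j}|=\frac{1-|z_j|^2}{|z_j|}\le2\sqrt n\,\log\frac1{|z_j|}.
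\]
Together with \eqref{few} this gives
\[
\frac1n\sum_{j\notin I}d_j=\overline{\beta_n}+O\left(\frac{\log n}{\sqrt n}\right),\qquad \sum_{j\notin I}|d_j|=O(n).
\]
Since $|d_j|\le2\sqrt n$, we also have $\sum_{j\notin I}|d_j|^2=O(n^{3/2})$. Expanding the logarithms, we obtain, uniformly for complex $|y|\le\log^2n$,
\begin{equation}\label{expo}
\prod_{j\notin I}\left(1-\frac{d_jy}n\right)=\exp\left(-\overline{\beta_n}\,y+O\left(\frac{\log^4n}{\sqrt n}\right)\right).
\end{equation}
The remaining factors are collected in
\[
Q_n(y)=\prod_{j\in I}\frac{z_j+b_jy/n}{|z_j|+|b_j|/n},\qquad
\mu_n=\prod_{j\notin I}z_j\,\prod_{j\in I}\left(|z_j|+\frac{|b_j|}n\right).
\]
Thus $q(1-y/n)$ is $\mu_nQ_n(y)$ times the left side of \eqref{expo}. For $j\in I$ and large $n$ we have $1/(2n)\le|z_j|+|b_j|/n\le2n^{-1/2}$, whence
\begin{equation}\label{mu}
n^{-A}(2n)^{-2A}\le|\mu_n|\le(2n^{-1/2})^{|I|}\le1 .
\end{equation}

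In each factor of $Q_n$ the moduli of the two coefficients add up to $1$. So along a subsequence $|I|$ is constant and $Q_n$ converges to a nonzero polynomial $Q(y)=\sum_k\gamma_ky^k$. By \eqref{expo}, $\psi_n/\mu_n$ converges to $Q(y)\e^{-\bar\beta y}$, uniformly for bounded $y$ and $s\in K$. On $[1,\log^2n]$ it is $O((1+y)^{2A}\e^{-\delta y})$. The range $y>\log^2n$ is negligible by \eqref{tail} and the lower bound in \eqref{mu}. It now follows from \eqref{T} that $g_n=H_n/\mu_n$ converges to
\[
g(s)=T\big[Q(y)\e^{-\bar\beta y}\big](s)=\frac{\Gamma(a)\,\bar\beta^{\,s}}{\Gamma(s+a)}\sum_k\gamma_k\,\bar\beta^{-k}\,(-s)_k .
\]
The polynomials $(-s)_k$ are linearly independent, so $g\not\equiv0$. If $I\neq\emptyset$ then $\mu_n\to0$ by \eqref{mu}. If $I=\emptyset$ then $Q=1$, and we obtain \eqref{g0}. This is alternative \textbf{(b)}.
\end{proof}

\subsection{Balancing the two terms}

The function $g$ may vanish at the point where the two terms of \eqref{split} have equal size. The next lemma takes care of this possibility.

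\begin{lemma}\label{rescale}
Let $\phi_n\to\phi\not\equiv0$ be holomorphic functions on $\Omega$, let $\sigma_n\to\sigma\in\Omega$, and let $0<\varepsilon_n\to0$. Then a subsequence of the functions
\[
\zeta\mapsto\frac{\phi_n(\sigma_n+\varepsilon_n\zeta)}{\max_{|w|\le1}|\phi_n(\sigma_n+\varepsilon_nw)|}
\]
converges on $\C$ to a nonzero polynomial.
\end{lemma}

\begin{proof}
Let $k\ge0$ be the order of $\phi$ at $\sigma$. By Hurwitz's theorem, on a fixed small disk around $\sigma$ we can write $\phi_n=p_ne_n$, where $p_n$ is a monic polynomial of degree $k$ and $e_n$ converges to a function that does not vanish at $\sigma$. After rescaling, $e_n$ tends to a nonzero constant. It remains to note that the polynomials of degree at most $k$ with maximum modulus $1$ on the closed unit disk form a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(1)} Suppose that the statement fails. Then there is a sequence of admissible polynomials, normalized by \eqref{q}, for which $\log n$ times the distance between the zero set and $[-a/2,0]$ tends to infinity.

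If some degree $n$ occurred infinitely often, we could assume that the corresponding polynomials $q$ converge. The limit is not constant, because $\Re q'(0)\le-\delta n$. By \eqref{mom} the polynomials $P$ then converge to a nonconstant polynomial, so one of their zeros stays bounded. This is a contradiction. Hence $n\to\infty$, and Proposition \ref{twoterm} applies. Write $\ell=\log n$.

In case \textbf{(a)}, $n^{s+a}P_n(s)=f_n(s)+O(n^{-2})$ for $|s|\le1/\ell$. Since $f_n(0)=0$ and $f'(0)\ne0$, the modulus of $f_n$ on $|s|=1/\ell$ is at least a constant times $1/\ell$. By Rouch\'e's theorem $P_n$ has a zero in $|s|<1/\ell$, a contradiction.

In case \textbf{(b)},
\begin{equation}\label{balance}
n^{s+a}P_n(s)=f_n(s)+\mu_nn^{a+2s}g_n(s).
\end{equation}
For $\sigma\in[-a/2,0]$ let $\|\cdot\|_\sigma$ denote the maximum modulus on the disk $|s-\sigma|\le1/\ell$, and set
\[
\kappa_n(\sigma)=|\mu_n|\,n^{a+2\sigma}\,\frac{\|g_n\|_\sigma}{\|f_n\|_\sigma}.
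\]
This is a continuous function of $\sigma$. Also $\kappa_n(-a/2)=O(1)$, because $|\mu_n|\le1$ and $f(-a/2)\neq0$. Let $\sigma_n$ be the smallest point of $[-a/2,0]$ at which $\kappa_n\ge1$, and put $\sigma_n=0$ if there is no such point. Then $\kappa_n(\sigma_n)\le\max\{1,\kappa_n(-a/2)\}$, so this sequence is bounded.

Pass to a subsequence along which $\sigma_n$ and $\mu_n/|\mu_n|$ converge and $\kappa_n(\sigma_n)\to\kappa$. In \eqref{balance} put $s=\sigma_n+\zeta/\ell$ and divide by $\|f_n\|_{\sigma_n}$. By Lemma \ref{rescale}, applied to $f_n$ and to $g_n$, a subsequence of the resulting functions converges to
\[
E(\zeta)=p_1(\zeta)+\kappa\,\e^{2\zeta}p_2(\zeta),
\]
where $p_1,p_2$ are nonzero polynomials. Clearly $E\not\equiv0$. We claim that $E$ has a zero.
\begin{itemize}
\item If $\kappa=0$, then $\sigma_n=0$ for large $n$. As $f_n(0)=0$, we get $E(0)=p_1(0)=0$.
\item If $\kappa>0$ and $E$ had no zeros, Hadamard's theorem would give $E=\e^{\alpha\zeta+\alpha'}$. This contradicts the linear independence of distinct exponentials over $\C[\zeta]$.
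\end{itemize}
By Hurwitz's theorem, along our subsequence
\begin{equation}\label{found}
P_n\text{ has a zero of the form }\sigma_n+O(1/\ell).
\end{equation}
This is again a contradiction, and \textbf{(1)} is proved.

\medskip\noindent\textbf{(2)} It is enough to show that every sequence $P_n\in\mathcal S_n(\delta)$ with $n\to\infty$ and $\rho(P_n)>a/2$ has a subsequence that satisfies the stated bound.

Case \textbf{(a)} cannot occur for such a sequence, since it produces zeros tending to $0$. In case \textbf{(b)} the construction above gives \eqref{found} along a subsequence, and $\rho(P_n)>a/2$ forces $\sigma_n=-a/2+O(1/\ell)$. In particular $\sigma_n\ne0$ for large $n$, so $\kappa_n(\sigma_n)\ge1$. On the other hand, both $n^{a+2\sigma_n}$ and $\|g_n\|_{\sigma_n}/\|f_n\|_{\sigma_n}$ are bounded. Hence $\mu_n$ stays away from $0$, and \eqref{g0} holds.

We may assume that $\mu_n\to\mu\ne0$. Then \eqref{balance} gives
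\begin{equation}\label{local}
n^{a/2}\e^{\zeta}\,P_n\left(-\frac a2+\frac\zeta\ell\right)\ \longrightarrow\ \frac{\Gamma(a)}{\Gamma(a/2)}\left(\beta^{-a/2}+\mu\,\bar\beta^{-a/2}\e^{2\zeta}\right).
\end{equation}
The zeros of the limit form a coset of $i\pi\mathbb Z$, so one of them has $|\Im\zeta|\le\pi/2$. Thus $P_n$ has a zero $s_n\to-a/2$ with $|\Im s_n|\le(\pi/2+o(1))/\ell$. By Lemma \ref{halfplane}, $-a/2\le\Re s_n<0$ for large $n$. Therefore
\[
|s_n|\le\sqrt{\frac{a^2}4+(\Im s_n)^2}\le\frac a2+\frac{(\Im s_n)^2}a\le\frac a2+\left(\frac{\pi^2}{4a}+o(1)\right)\frac1{\ell^2}.\qedhere
\]
\end{proof}

\subsection{Numerators with zeros in $[-1,0]$}

\begin{proof}[Proof of Theorem \ref{conj}]
If $\deg h<n$ then $\rho(P)\le a$ by Lemma \ref{moment}, with equality for $P=(s+a)_n$. Hence $r_n=\max\{a,r_n^*\}$. From now on $\deg h=n$, so that $b_j\in[1,2]$ in \eqref{q}.

\medskip\noindent\textbf{Odd $n$.}
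For $0\le u\le1/2$ and $b\in[1,2]$ one has $|1-b(1-u)|\le1-bu$. Thus $|q(1-u)|\le q(u)$ on $[0,1/2]$, and \eqref{beta} gives
\[
P(-a/2)=c(-a/2)\int_0^{1/2}\big(u(1-u)\big)^{a/2-1}\big(q(u)+q(1-u)\big)\d u\ge0 .
\]
On the other hand $P(0)=z_1\cdots z_n\le0$. So $P$ has a real zero in $[-a/2,0]$, and $r_n^*\le a/2$. The numerator $(1+z)^n$ gives equality by Lemma \ref{halfplane}.

\medskip\noindent\textbf{Even $n$.}
Theorem \ref{main}\,\textbf{(1)} with $\delta=1$ gives $r_n^*\le a/2+C/\log2$ for all $n\ge2$, so the sequence $r_n$ is bounded. Part \textbf{(2)} gives the upper bound in \eqref{rstar}.

For the lower bound take $h=(1+z)^n$. In the proof of Proposition \ref{twoterm} we then have $\Pi_n=1$, $I=\emptyset$, $\beta_n=2$ and $\mu_n=1$, and no passage to a subsequence is needed. So \eqref{local} holds, with a limit proportional to $1+\e^{2\zeta}$. By Lemma \ref{halfplane} and Hurwitz's theorem, the zeros of $P_n$ nearest to the origin are $-a/2\pm i\tau_n$, where
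\begin{equation}\label{tau}
\tau_n=\frac{\pi/2+o(1)}{\log n}.
\end{equation}
Their modulus is $a/2+(1+o(1))\tau_n^2/a$, as required.
\end{proof}

\begin{remark}\label{sharp}
Formula \eqref{tau} shows that the order $1/\log n$ in Theorem \ref{main}\,\textbf{(1)} cannot be improved.

To see that the whole segment is needed, fix $0<\gamma<a$ and take $h=(z+n^{-\gamma/n})^n$. Then $I=\emptyset$ and \eqref{g0} holds with $|\mu_n|=n^{-\gamma}$. On compact subsets of $\Omega$, the first term of \eqref{balance} dominates to the left of the line $\Re s=(\gamma-a)/2$, and the second dominates to the right. The dominant term has no zeros there. Hence $(\gamma-a)/2$ is the only point of $[-a/2,0]$ that is approached by zeros of $P_n$.
\end{remark}

\section{Conclusions and further problems}

Theorem \ref{conj} settles the conjecture of \cite{V} for every $a>0$, and determines $r_n$ for all but finitely many even $n$. Three questions are not answered here.
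\begin{itemize}
\item[-] The proof of Theorem \ref{main} uses compactness. It gives no numerical value for $C(a,\delta)$, nor for the degree beyond which $r_n=a$.
\item[-] The numerator $(1+z)^n$ is extremal for $r_n^*$ when $n$ is odd and when $n=2$, and it is asymptotically extremal for even $n$. We do not know whether it is extremal for every $n$.
\item[-] If $h$ may have zeros in $[-X,0]$ for a fixed $X>1$, the estimate \eqref{decay} fails, and the interior of $[0,1]$ can contribute to \eqref{beta}. Our argument does not decide whether the nearest zero remains bounded in that case.
\end{itemize}

\end{document}
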